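# The Longest Roads to Synchrony: Extremal Markov and Cryptic Orders and Their Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Markov and cryptic orders measure how long an observer can remain uncertain about a process's causal state. James, Mahoney, Ellison, and Crutchfield computed both in exponential time from the ε-machine, and asked for a tight bound on the Markov order in terms of the numbers of states and symbols. For $n$ states and three or more symbols the answer is now known to be $\binom n2$, while the best binary examples reach $n^2/4+O(n)$. We construct binary ε-machines whose orders are both finite and at least $\binom{n-2}{2}+3$, and we prove that no binary ε-machine with $n\ge5$ attains $\binom n2$. We also compute the cryptic order in polynomial time from any ergodic hidden Markov model, even one whose ε-machine is infinite. The underlying criterion shows that the cryptic order is invariant under time reversal.

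## I. Introduction

A small model can generate a process with a long memory. In constrained coding, that memory sets the window a decoder must inspect [1]. In forecasting, it sets how much history a predictor must keep. In the quantum simulation of classical processes, a related length fixes the block size beyond which compression stops improving [2]. In each case one wants to know how long these scales can be for a model of given size, and how to extract them from the model at hand.

James, Mahoney, Ellison, and Crutchfield [3] studied two such scales, the Markov order $R$ and the cryptic order $k_\chi$. They computed both from the power automaton of an $n$-state ε-machine, in time exponential in $n$, and bounded their finite values by $2^n-n-1$. They left open the tight bound in terms of the number of states and the alphabet size.

More is known about the Markov order. For unifilar models, a graph on pairs of states gives a quadratic bound and a polynomial algorithm [1, 4]. Béal, Gilburg, Jugé, Mairesse, and Perrin [5] combined Holland's rank criterion [6] with exterior algebra to prove $R\le\binom n2$ for every $n$-state hidden Markov model (HMM) of finite order. They attain this bound with three symbols. Newborn had earlier attained the analogous bound for sequential machines with four input–output labels [7]. For two symbols, Ref. [5] reaches $n^2/4+O(n)$, improving the $n^2/8$ of Béal and Senellart [8]. For the cryptic order we know of no earlier polynomial algorithm, and of no algorithm for general HMMs.

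Here we remove the remaining factor of two. For $n\ge5$, the largest finite Markov order $R_2(n)$ of a binary $n$-state ε-machine satisfies

$$\binom{n-2}{2}+3\;\le\;R_2(n)\;\le\;\binom n2-1. \tag{1}$$

The largest finite cryptic order obeys the same bounds. We also show that the cryptic order can be computed in polynomial time without constructing the ε-machine.

Sections II and III fix notation and state the problems. Section IV turns the cryptic order into a question of linear algebra. Section V builds the binary machines and explains the upper bound. The appendices contain the formal definitions, complete proofs, and algorithms.

## II. Background

Write $X_{s:t}=X_s\cdots X_{t-1}$, omitting infinite indices. Symbols lie in a finite alphabet $\mathcal A$. All HMMs here are finite, strongly connected, and started from their stationary distribution. Their processes are therefore stationary and ergodic.

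The *causal state* $\mathcal S_t$ is the conditional law of $X_{t:}$ given $X_{:t}$. An HMM is *unifilar* if each state has at most one outgoing edge per symbol. We then write $\sigma\cdot w$ for the state reached from $\sigma$ on the word $w$, when it exists. A finite *ε-machine* is a unifilar HMM whose states have distinct laws for the future. Its states are the causal states of its process [9]. A nonunifilar HMM may have infinitely many causal states.

Every $n$-state HMM has a *reduced linear representation* [10]

$$\Pr(w)=\pi T_w\gamma,\qquad T_{x_1\cdots x_\ell}=T_{x_1}\cdots T_{x_\ell},$$

of some dimension $r\le n$. Reduced means that the rows $\pi T_u$ span $\mathbb R^r$ and so do the columns $T_v\gamma$. The entries may be negative. For rational transition probabilities, a rational reduced representation is computable in polynomial time.

## III. Problem Statement

The two orders are [3, 11]

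$$R=\min\{\ell: H[\mathcal S_\ell\mid X_{0:\ell}]=0\},\qquad k_\chi=\min\{\ell: H[\mathcal S_\ell\mid X_{0:}]=0\},$$

with $\min\emptyset=\infty$. A vanishing conditional entropy means that $\mathcal S_\ell$ is almost surely a function of the conditioning variables. This reading also covers uncountably many causal states.

Can $k_\chi$ be found efficiently from an arbitrary HMM? And how large can the two orders be, while finite, when only two symbols are available?

## IV. Cryptic Order is Algebraic

### A. A Commutation Rule

In the reduced representation a causal state is a row vector $\eta$. A causal state of the reversed process is a column vector $\xi$. Although there may be infinitely many of each, the cryptic order depends on them only through two finite-dimensional spaces of symmetric matrices:

$$\mathcal U=\operatorname{span}\{\eta^{\mathsf T}\eta\},\qquad \mathcal V=\operatorname{span}\{\xi\xi^{\mathsf T}\}.$$

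Put $U_w=T_w^{\mathsf T}UT_w$. Proposition 1 shows that $k_\chi\le\ell$ exactly when

$$U_w\,V\,U'_w=U'_w\,V\,U_w\quad\text{for all }U,U'\in\mathcal U,\ V\in\mathcal V,\ w\in\mathcal A^\ell. \tag{2}$$

### B. Calculation

To use Eq. (2) we must find $\mathcal U$ and $\mathcal V$ without listing the causal states. Proposition 2 shows that $\mathcal U$ is generated by a single matrix, the leading eigenvector of

$$\Phi(U)=\sum_{x\in\mathcal A}T_x^{\mathsf T}UT_x.$$

The adjoint map gives $\mathcal V$.

We must also avoid listing the words. Here we borrow the exterior-square argument of Ref. [5] and apply it to $\mathcal U$. The spaces

$$C_\ell=\operatorname{span}\{U_w\wedge U'_w: U,U'\in\mathcal U,\ |w|=\ell\}\subseteq\Lambda^2\mathcal U \tag{3}$$

form a decreasing chain, and Eq. (2) is a linear condition on $C_\ell$. This gives a polynomial-time algorithm that also detects $k_\chi=\infty$ (Theorem 1).

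### C. State Pair Construction

For an ε-machine the calculation becomes a graph search. The *pair graph* has the unordered pairs of distinct states as vertices. It has an edge $\{\sigma,\sigma'\}\to\{\sigma\cdot x,\sigma'\cdot x\}$ whenever both images exist and differ. A pair is *merging* if some symbol sends both of its states to the same state.

As is well known, $R$ is the largest number of vertices in a walk on this graph. Proposition 3 shows that $k_\chi$ is the largest number of vertices in a walk that ends at a merging pair. This holds even for machines with no synchronizing word. Both orders can thus be found in $O(|\mathcal A|n^2)$ steps.

### D. Examples

The Even Process has

$$T_0=\begin{pmatrix}1/2&0\\0&0\end{pmatrix},\qquad T_1=\begin{pmatrix}0&1/2\\1&0\end{pmatrix}.$$

Both $\mathcal U$ and $\mathcal V$ consist of the diagonal matrices. These commute, so $k_\chi=0$. It matters that $\mathcal U$ comes from infinite pasts. Finite pasts would contribute nondiagonal matrices and give the wrong answer.

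The Simple Nonunifilar Source has

$$T_0=\begin{pmatrix}0&0\\1/2&0\end{pmatrix},\qquad T_1=\begin{pmatrix}1/2&1/2\\0&1/2\end{pmatrix}.$$

It has causal states $\eta\propto(1,j)$ and reverse states $\xi\propto(j,1)^{\mathsf T}$ for every integer $j\ge0$. Hence $\mathcal U$ and $\mathcal V$ contain all symmetric matrices. Since $T_1$ is invertible, Eq. (2) fails for every word $1^\ell$, and $k_\chi=\infty$.

## V. Two Symbols Nearly Suffice

### A. Sweeping the Diagonals

Number the states $1,\dots,n$, and call the pairs $\{i,i+d\}$ *diagonal* $d$. A symbol $a$ acting by $i\mapsto i+1$ sweeps each diagonal from start to end. The ternary machine of Ref. [5] uses this sweep, with two more symbols to pass between diagonals. One serves the diagonals with small $d$ and the other those with large $d$.

We keep the sweep and let one symbol do both jobs. It has two exits, at states $n-1$ and $n$, and is otherwise allowed only at alternate states. The parity of $d$ then decides which exit a pair can take.

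### B. The Parity Machine

Let $n\ge5$. Put $s=1$ for even $n$ and $s=2$ for odd $n$. The *Parity Machine* $M_n$ has exactly these transitions, with any positive probabilities:

$$\begin{aligned}
a(i)&=i+1 &&(1\le i<n),\\
b(i)&=i+s &&(1\le i\le n-3,\ \ n-i\text{ odd}),\\
b(n-1)&=1,\qquad b(n)=4.
\end{aligned} \tag{4}$$

Its pair graph is acyclic. It contains a path that alternates between increasing odd diagonals and decreasing even ones, misses only $2n-6$ pairs, and ends at a merging pair. This gives the lower bound in Eq. (1) for both orders (Theorem 2).

For example, in $M_7$ the symbol $b$ acts by $2\mapsto4$, $4\mapsto6$, $6\mapsto1$, and $7\mapsto4$. Writing $ij$ for $\{i,j\}$ and commas for $a$-steps, the path is

$$12,23,34,45,56,67\xrightarrow{b}14,25,36,47\xrightarrow{b}46\xrightarrow{b}16,27.$$

It has $13=\binom52+3$ vertices, and $b$ merges its last pair.

### C. The Cost of Two Symbols

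Order $\binom n2$ requires an acyclic pair graph with a path through every pair. With two symbols this is very restrictive. One symbol must sweep the diagonals, and the other is then forced to preserve distances between states. For $n\ge5$ that creates a cycle (Theorem 3).

The cost is nevertheless small. If an HMM with $n\ge3$ states, on any alphabet, has finite Markov order, then the binary machine $M_{n+2}$ has a larger finite Markov order.

## VI. Conclusion

On every alphabet with at least two symbols, the largest finite Markov and cryptic orders of $n$-state ε-machines are $n^2/2-O(n)$. Together with Ref. [5], this shows that the binary alphabet is the only one of these on which ε-machines fall short of Markov order $\binom n2$, and that two extra states make up the loss. The cryptic order, though defined through causal states, is efficiently computable from any HMM.

Three questions remain. Equation (1) leaves a gap of $2n-7$, so the exact binary maximum is still unknown. Its strict upper bound is proved only for ε-machines, and a nonunifilar binary HMM might attain $\binom n2$. Finally, our bound on finite $k_\chi$ for general HMMs is quartic in $n$, and we do not claim that it is tight.

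## Appendix A: Definitions

Fix a reduced representation. We use the standard description of causal states as vectors [12].

**Definition 1.** For words of positive probability, put $\eta(u)=\pi T_u/\Pr(u)$ and $\xi(v)=T_v\gamma/\Pr(v)$. Let

$$\eta_t=\lim_{L\to\infty}\eta(X_{t-L:t}),\qquad \xi_t=\lim_{L\to\infty}\xi(X_{t:t+L}).$$

**Remark.** The numbers $\eta(u)T_v\gamma$ and $\pi T_u\xi(v)$ are conditional probabilities. Since the representation is reduced, both sequences are bounded martingales. They converge almost surely and in $L^1$. Moreover,

$$\eta_tT_v\gamma=\Pr(X_{t:t+|v|}=v\mid X_{:t}),$$

so $\eta_t$ and $\mathcal S_t$ determine each other. On the event $X_{0:\ell}=w$, Bayes' rule gives $\eta_\ell=\eta_0T_w/(\eta_0T_w\gamma)$ almost surely.

**Definition 2.** Let $F^+$ and $F^-$ be the closed supports of the laws of $\eta_0$ and $\xi_0$. The spans defining $\mathcal U$ and $\mathcal V$ range over $\eta\in F^+$ and $\xi\in F^-$.

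**Definition 3.** A linear space of symmetric matrices is *invariant* if it is closed under $U\mapsto U_x$ for every symbol $x$.

**Remark.** The reversed process has the reduced representation $(\gamma^{\mathsf T},T_x^{\mathsf T},\pi^{\mathsf T})$. Every statement about $F^+$ and $\mathcal U$ therefore has a transposed version for $F^-$ and $\mathcal V$.

## Appendix B: Results

### 1. General Presentations

**Lemma 1.**

(i) Each of $F^+$ and $F^-$ spans $\mathbb R^r$.

(ii) The law of $(X_{:0},X_{0:\ell},X_{\ell:})$ has density $\eta_0T_w\xi_\ell$ with respect to the product of the law of $X_{:0}$, counting measure on $w\in\mathcal A^\ell$, and the law of $X_{\ell:}$.

(iii) If $\eta\in F^+$, then $\eta T_x$ is a multiple of a point of $F^+$. In particular, $\mathcal U$ is invariant.

(iv) For $w=X_{0:L}$, we have $T_w/\Pr(w)-\xi(w)\eta(w)\to0$ in probability as $L\to\infty$.

**Proof.** Testing against the spanning columns and rows gives

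$$\mathbb E[\eta_0\mathbf 1\{X_{-|u|:0}=u\}]=\pi T_u,\qquad \mathbb E[\xi_0\mathbf 1\{X_{0:|v|}=v\}]=T_v\gamma.$$

This proves (i). It also shows that the density in (ii) gives each cylinder its correct mass $\pi T_uT_wT_v\gamma$.

For (iii), suppose first that $\eta T_x\gamma>0$. Every neighborhood of $\eta$ is followed by $x$ with positive probability, so $\eta T_x/(\eta T_x\gamma)\in F^+$ by stationarity. If $\eta T_x\gamma=0$, the inequalities $0\le\eta T_xT_v\gamma\le\eta T_x\gamma$ force $\eta T_x=0$.

For (iv), fix a word $v$. Then

$$\mathbb E\left\|\left(\frac{T_w}{\Pr(w)}-\xi(w)\eta(w)\right)T_v\gamma\right\|=\sum_{|w|=L}\Pr(wv)\,\|\xi(wv)-\xi(w)\|.$$

Terms with $\Pr(wv)=0$ contribute nothing, since then $T_{wv}\gamma=0$. The sum is at most $\mathbb E\|\xi(X_{0:L+|v|})-\xi(X_{0:L})\|$, which tends to zero. Finitely many columns $T_v\gamma$ form a basis, so (iv) follows. ∎

**Proposition 1.** *We have $k_\chi\le\ell$ if and only if Eq. (2) holds.*

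**Proof.** Since $\eta_{\ell+1}$ is a function of $\eta_\ell$ and $X_\ell$, we have $k_\chi\le\ell$ exactly when $\eta_\ell$ is almost surely a function of $X_{0:}$.

Draw two pasts independently given $X_{0:}$, with state vectors $\eta$ and $\eta'$. Write $w=X_{0:\ell}$ and $\xi=\xi_\ell$. Then $\eta_\ell$ is a function of $X_{0:}$ exactly when its two copies agree almost surely, that is, when $\eta T_w$ and $\eta'T_w$ are almost surely proportional.

By Lemma 1(ii), the tuple $(\eta,\eta',w,\xi)$ has density

$$\frac{(\eta T_w\xi)(\eta'T_w\xi)}{\pi T_w\xi}$$

with respect to the corresponding product measure. Where the denominator vanishes, the numerator vanishes almost everywhere. So $k_\chi\le\ell$ exactly when

$$(\eta T_w\xi)(\eta'T_w\xi)\left[(\eta T_w)^{\mathsf T}(\eta'T_w)-(\eta'T_w)^{\mathsf T}(\eta T_w)\right]=0 \tag{B1}$$

almost everywhere for that product measure. By continuity, this means for all $\eta,\eta'\in F^+$, $\xi\in F^-$, and $w\in\mathcal A^\ell$.

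The left side equals $U_wVU'_w-U'_wVU_w$ with $U=\eta^{\mathsf T}\eta$, $U'=\eta'^{\mathsf T}\eta'$, and $V=\xi\xi^{\mathsf T}$. This expression is linear in each of $U$, $U'$, and $V$, so the condition extends to their spans. ∎

**Corollary 1.** *The process generated by an HMM has the same cryptic order as its time reversal.*

**Proof.** Consider the array $\eta T_w\xi$, with rows indexed by $F^+$ and columns by $F^-$. By Lemma 1(i), Eq. (B1) says that two rows are proportional whenever both are nonzero in some common column.

Assume this, and let columns $\xi$ and $\xi'$ both be nonzero in row $\eta$. Any row that is nonzero in either column is a multiple of row $\eta$. Hence the two columns are proportional. The property is therefore preserved by transposition, and the transposed arrays are those of the reversed process. ∎

The last part of the next proof follows the Perron–Frobenius argument for positive maps [13].

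**Proposition 2.** *The spectral radius $\rho$ of $\Phi$ on symmetric matrices is an eigenvalue. Its eigenspace is spanned by one positive definite matrix $U^*$, and $\mathcal U=\operatorname{span}\{U^*_w:w\in\mathcal A^*\}$.*

**Proof.** We first claim that an invariant space $\mathcal W$ containing a nonzero positive semidefinite matrix $Z$ contains $\mathcal U$.

For $w=X_{0:L}$, Lemma 1(iv) and boundedness give

$$\frac{Z_w}{\Pr(w)^2}-\big(\xi(w)^{\mathsf T}Z\xi(w)\big)\,\eta(w)^{\mathsf T}\eta(w)\to0$$

in probability. The first term lies in $\mathcal W$. The scalar factor converges to $\xi_0^{\mathsf T}Z\xi_0$, which by Lemma 1(i) is positive with some probability $p>0$. So for each $\delta>0$,

$$\liminf_{L\to\infty}\Pr\big[\operatorname{dist}(\eta(w)^{\mathsf T}\eta(w),\mathcal W)\le\delta\big]\ge p.$$

By stationarity, $\eta(w)$ converges in law to $\eta_0$. Hence $\Pr[\eta_0^{\mathsf T}\eta_0\in\mathcal W]\ge p$. Since $\mathcal W$ is invariant, this event implies its own shift by one step. By ergodicity it has probability one, which proves the claim.

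Now apply Brouwer's theorem to $U\mapsto(U+\Phi U)/\operatorname{tr}(U+\Phi U)$ on the positive semidefinite matrices of trace one in $\mathcal U$. It yields a nonzero positive semidefinite $U^*\in\mathcal U$ with $\Phi U^*=\lambda U^*$ and $\lambda\ge0$. The span of the matrices $U^*_w$ is invariant and lies in $\mathcal U$. By the claim it equals $\mathcal U$.

Every nonzero positive semidefinite eigenvector $Z$ of $\Phi$ is definite. Indeed, $Z_x\le\Phi Z$ shows that each $T_x^{\mathsf T}$ preserves the range of $Z$. The symmetric matrices with range inside that of $Z$ then form an invariant space. By the claim it contains $\mathcal U$, so Lemma 1(i) shows that $Z$ has full range.

In particular $U^*$ is definite, and every symmetric $U$ satisfies $-cU^*\le U\le cU^*$ for some $c$. Thus $\Phi^jU=O(\lambda^j)$, and $\lambda=\rho$. If $U$ were an independent eigenvector for $\rho$, some $U^*-tU$ would be a nonzero, singular, positive semidefinite eigenvector. This is impossible. ∎

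**Theorem 1.** *For an $n$-state HMM, let $m=\dim\mathcal U\le\binom{n+1}{2}$. Either $k_\chi\le\binom m2$ or $k_\chi=\infty$. For rational transition probabilities, Algorithm 1 computes $k_\chi$ exactly in time polynomial in the bit length of the input.*

**Proof.** The space $C_{\ell+1}$ of Eq. (3) is spanned by the images of $C_\ell$ under the linear maps $U\wedge U'\mapsto U_x\wedge U'_x$. Since $C_1\subseteq C_0=\Lambda^2\mathcal U$, the chain decreases. Once two consecutive terms agree, it is constant. It is therefore constant from $\ell=\binom m2$ onward.

By Proposition 1, $k_\chi$ is the first $\ell$ at which all the linear maps

$$U\wedge U'\mapsto UVU'-U'VU\qquad(V\in\mathcal V)$$

vanish on $C_\ell$. This proves the bound. Together with Proposition 2, it also proves that the algorithm is correct.

For the running time, note that $\Phi$ is a rational matrix of size $\binom{r+1}{2}$. Factoring its characteristic polynomial [14] and isolating the largest real root gives the minimal polynomial of $\rho$ in polynomial time. The remaining work consists of polynomially many matrix products and linear systems over $\mathbb Q(\rho)$, a field of degree at most $\binom{r+1}{2}$. Replacing each field element by its multiplication matrix makes these rational problems of polynomial dimension.

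Every stored matrix arises from one of the two eigenvectors by applying a word of polynomial length. Its entries therefore have polynomial bit length. ∎

### 2. ε-Machines

**Proposition 3.** *For a finite ε-machine, $R$ is the supremum of the numbers of vertices in walks on the pair graph. The cryptic order is the same supremum over walks that end at a merging pair. An empty supremum is zero. Each order, if finite, is at most $\binom n2$.*

**Proof.** We have $R>\ell$ exactly when some word of length $\ell$ takes two states to distinct states. This is a walk with $\ell+1$ vertices.

For the cryptic order, $F^+$ consists of one vector $\eta^\sigma$ for each state, and $\eta^\sigma T_w=\Pr(w\mid\sigma)\,\eta^{\sigma\cdot w}$. We claim that $(\eta^\sigma\xi)(\eta^{\sigma'}\xi)\ne0$ for some $\xi\in F^-$ exactly when some word takes $\sigma$ and $\sigma'$ to a common state.

Suppose $\sigma\cdot v=\sigma'\cdot v=\tau$. Choose $\xi'\in F^-$ with $\eta^\tau\xi'\neq0$. By the transpose of Lemma 1(iii), $T_v\xi'$ is a multiple of a suitable $\xi$.

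Conversely, suppose such a $\xi$ exists. Then $\eta^\sigma\xi_0$ and $\eta^{\sigma'}\xi_0$ are both nonzero with positive probability. On this event, with $w=X_{0:L}$, Lemma 1(iv) shows that $\eta^{\sigma\cdot w}-\eta(w)$ and $\eta^{\sigma'\cdot w}-\eta(w)$ both tend to zero in probability. There are finitely many states, so $\sigma\cdot w=\sigma'\cdot w$ for some $w$.

By Eq. (B1), then, $k_\chi>\ell$ exactly when some walk with $\ell+1$ vertices can be continued to a merging pair. Finally, a walk with a repeated vertex can be lengthened indefinitely, which gives the bound. ∎

**Remark.** With four symbols the cryptic bound is attained. Take the ternary machine of Ref. [5], whose acyclic pair graph has a path through every pair. Add a symbol allowed only at the two states of the last pair, sending both to one state.

### 3. Binary Alphabets

**Theorem 2.** *For $n\ge5$, the Parity Machine $M_n$ is an ε-machine with*

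$$\binom{n-2}{2}+3\le k_\chi\le R<\infty.$$

**Proof.** The machine is unifilar. The $a$-edges, together with $b(n-1)=1$ and $b(n)=4$, make it strongly connected. The longest run of $a$'s allowed from state $i$ has length $n-i$, so the states have distinct futures.

Put $c=n+s-4$, an odd number at least $3$. Every $a$-edge of the pair graph moves forward along its diagonal. So does every $b$-edge from a pair within $\{1,\dots,n-3\}$. The remaining $b$-transitions are as follows.

1. The pair $\{n-1,n\}$ goes to $\{1,4\}$, from diagonal $1$ to diagonal $3$.
2. For odd $d\ge3$, the pair $\{n-d,n\}$ goes to $\{4,4+c-d\}$. If $d<c$, this lies on diagonal $c-d$. If $d=c$, the pair merges. The case $d>c$ occurs only for even $n$ and $d=n-1$, and it leads to diagonal $2$.
3. For even $d\le n-2$, the pair $\{n-1-d,n-1\}$ goes to $\{1,c+3-d\}$, the start of diagonal $c+2-d$.

List the diagonals larger than $c$ first, followed by

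$$1,\ c-1,\ 3,\ c-3,\ 5,\ \dots,\ 2,\ c.$$

Each edge in items 1–3 leads to a later diagonal. The pair graph is therefore acyclic, and $R<\infty$.

Now build a path. If $n$ is even, begin with $\{1,n-1\}$, which $b$ sends to $\{1,2\}$. This optional first vertex contributes $2-s$ to the count. Traverse the $n-1$ vertices of diagonal $1$ and pass to $\{1,4\}$.

For each odd $d$ with $3\le d\le c-2$, traverse the $n-d$ vertices of diagonal $d$. By item 2, enter diagonal $c-d$ at $\{4,4+c-d\}$. Follow it until the larger state is $n-1$, which visits $d-s\ge1$ vertices. By item 3, pass to the start of diagonal $d+2$. There are $(c-3)/2$ such rounds, each with $n-s$ vertices.

Finally, traverse the $4-s$ vertices of diagonal $c$, whose last pair is merging. For both values of $s$, the total is

$$(2-s)+(n-1)+\frac{(n-s)(n+s-7)}{2}+(4-s)=\frac{n^2-5n+12}{2}=\binom{n-2}{2}+3.$$

Proposition 3 completes the proof. ∎

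**Theorem 3.** *No binary ε-machine with $n\ge5$ states has $R=\binom n2$ or $k_\chi=\binom n2$.*

**Proof.** Put $N=\binom n2$. If $k_\chi=N$, some path through all pairs ends at a merging pair. Any cycle would then make $k_\chi$ infinite, so $R=N$ too.

Suppose, then, that $R=N$. The pair graph has a path $P_1,\dots,P_N$ through all pairs, and every edge goes forward in this order. Call $P_{t+1}$ the *successor* of $P_t$. We use only this ordering, unifilarity, and strong connectivity, and we regard $a$ and $b$ as partial maps on the states.

*Step 1: Each symbol misses exactly one state.*

A symbol has at most one periodic state, since two would give a cycle of pairs. So neither symbol is a permutation, and each misses some state from its image. By strong connectivity no state is missed by both. A pair consisting of a state missed by $a$ and a state missed by $b$ has no incoming edge, so it is $P_1$.

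Hence $a$ misses a single state $p'$, $b$ misses a single state $q'$, and $P_1=\{p',q'\}$. Each symbol is either injective and undefined at exactly one state, or defined everywhere.

*Step 2: We may assume that both symbols are injective.*

Suppose $a$ is defined everywhere. Every nonperiodic state lies on the $a$-orbit of $p'$. So we can number the states with $a(i)=i+1$ for $i<n$ and $a(n)=n$. Only $\{n-1,n\}$ lacks an outgoing $a$-edge. It is therefore $P_N$, and it has no outgoing $b$-edge either.

If $b$ merged $n-1$ and $n$, the pairs $\{1,n-1\}$ and $\{1,n\}$ would have the same out-neighbors. The successor of the earlier one would then come after the later one, which is impossible. Strong connectivity requires $b$ to be defined at $n$. So $b$ is undefined at $n-1$, and is injective by Step 1.

For $i\le n-2$, the only edge out of $\{i,n-1\}$ leads to $\{i+1,n\}$, which must be its successor. The path thus never steps from $\{i,n\}$ to $\{i+1,n\}$. Deleting the loop $a(n)=n$ preserves all our hypotheses and makes $a$ injective. The case in which $b$ is defined everywhere is symmetric.

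Let $p$ and $q$ be the states at which $a$ and $b$, respectively, are undefined. They are distinct, and $P_N=\{p,q\}$.

*Step 3: The path sweeps the chains of one symbol.*

First, $b(p)\ne a(q)$. Otherwise the $2(n-2)$ pairs containing exactly one of $p,q$ would all have successors containing that common image. Only $n-1$ pairs contain it, which is too few.

Next, $b(p)=p'$ or $a(q)=q'$. Otherwise $b(p)=a(p_1)$ and $a(q)=b(q_1)$ for some states $p_1,q_1$. Both lie outside $\{p,q\}$, by the previous paragraph. The distinct pairs $\{p,q_1\}$ and $\{p_1,q\}$ would then each have only one outgoing edge, and both edges would lead to $\{b(p),a(q)\}$. Two pairs cannot share a successor.

Exchanging the symbols if necessary, assume $b(p)=p'$. The $a$-edges partition the pairs into $n-1$ paths, which we call *chains*. Each chain starts at a pair containing $p'$ and ends at a pair containing $p$.

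Cut $P_1,\dots,P_N$ after every pair containing $p$. This gives $n-1$ segments. Each begins with a pair containing $p'$, because $P_1$ contains $p'$ and $b(p)=p'$. The chain starting segment $j$ ends at the end of some segment $j'\ge j$. The map $j\mapsto j'$ is a bijection, so it is the identity. Each chain thus lies within its segment, and since the chains cover all pairs, chains and segments coincide.

The chains are therefore linearly ordered, and no edge leads to an earlier chain. Note that reversing all transitions preserves our hypotheses, including $b(p)=p'$, and reverses this order.

*Step 4: The symbol $a$ has no fixed state.*

Suppose $a(z)=z$. The other states form an $a$-path $1,\dots,h$, with $h=n-1\ge4$ and $b(h)=1$. The chains are the diagonals $1,\dots,h-1$ and the chain $Z$ of pairs containing $z$. By strong connectivity, there are $y,y'\in\{1,\dots,h\}$ with $b(y)=z$ and $b(z)=y'$. Here $y\ne h$ and $y'\ne1$, and neither $q$ nor $q'$ is $z$.

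For $i\in\{1,\dots,h\}\setminus\{y,q\}$, the symbol $b$ sends $\{y,i\}$ into $Z$. So diagonal $|y-i|$ precedes $Z$. For $i\in\{1,\dots,h\}\setminus\{y',q'\}$, the pair $\{y',i\}$ is the $b$-image of a pair in $Z$. So diagonal $|y'-i|$ follows $Z$.

If $y\ne1$ and $y'\ne h$, then $y$ and $y'$ each have two neighbors at distance one. Diagonal $1$ then both precedes and follows $Z$, a contradiction.

If $y=1$, every diagonal except possibly $q-1$ precedes $Z$. The last chain contains $\{q,h\}$, so $h-q=q-1$. Thus $h$ is odd and at least $5$. The $h-2\ge3$ states allowed as partners of $y'$ give at least two distinct diagonals following $Z$, again a contradiction. The case $y'=h$ follows by reversal.

*Step 5: The symbol $b$ preserves distances.*

We can now number the states so that $a(i)=i+1$ for $i<n$ and $b(n)=1$. The chains are the diagonals. Let $f$ be the first diagonal and $g$ the last, so that $q'=1+f$ and $q=n-g$. By reversal, assume $f<g$. The symbol $b$ restricts to a bijection

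$$D=\{1,\dots,n-1\}\setminus\{n-g\}\ \longrightarrow\ I=\{2,\dots,n\}\setminus\{1+f\}.$$

With brackets denoting indicators, the numbers of pairs at distance $d$ in these sets are

$$\begin{aligned}
N_D(d)&=n-1-d-[d<g]-[d<n-g],\\
N_I(d)&=n-1-d-[d<f]-[d<n-f].
\end{aligned} \tag{B2}$$

A pair on the first diagonal can only come from that diagonal, so $N_I(f)\le N_D(f)$. By Eq. (B2), this says $[2f<n]\ge1+[f+g<n]$. Hence

$$2f<n,\qquad f+g\ge n,\qquad N_I(f)=N_D(f).$$

Join states at distance $f$, within $D$ and within $I$. The equality of counts makes $b$ an isomorphism between these two graphs. It moves each edge forward along diagonal $f$, so it increases each edge's midpoint by at least one.

The components of both graphs are arithmetic progressions. If a component has at least two states, its mean equals the mean of its edge midpoints. The average of $b(i)-i$ over such a component is therefore at least one.

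Since $2f<n$, a state can be isolated only because its neighbor was deleted. As $n-g\le f$, the only candidate in $D$ is $n-g+f$. The only candidate in $I$ is $1+2f$. If isolated states occur, $b$ maps the first to the second, with displacement $f+g-n+1\ge1$. Summing over all components,

$$n-2\le\sum_{i\in D}\big(b(i)-i\big)=\sum_{j\in I}j-\sum_{i\in D}i=(n-2)-(f+g-n).$$

Thus $f+g=n$, and Eq. (B2) gives $N_D(d)=N_I(d)$ for every $d$. The map $b$ sends the pairs in $D$ bijectively to the pairs in $I$, and never to an earlier diagonal. Induction along the order of the diagonals shows that it keeps every pair on its own diagonal. So $b$ preserves distances on $D$. For some constant $e$, either $b(i)=e+i$ throughout $D$ or $b(i)=e-i$ throughout $D$.

*Step 6: Both possibilities fail.*

Each diagonal $d\ne g$ ends at $\{n-d,n\}$ and is followed by diagonal $b(n-d)-1$.

If $b(i)=e+i$, this rule is the involution $d\mapsto e+n-1-d$. It cannot run through $n-1\ge4$ distinct diagonals.

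If $b(i)=e-i$, the rule is the translation $d\mapsto d+e-n-1$. It runs through all of $1,\dots,n-1$, from $f$ to $g>f$, so its step is $+1$. Then $e=n+2$ and $D=\{2,\dots,n-1\}$. But now $b$ exchanges the states $3$ and $n-1$, which are distinct for $n\ge5$. This is a cycle in the pair graph, a contradiction. ∎

**Remark.** The hypothesis $n\ge5$ is needed. For $n=4$, the last case gives $b(2)=4$, $b(3)=3$, and $b(4)=1$. The pair graph is acyclic and contains the path $12,23,34,13,24,14$, so $R=6$.

## Appendix C: Algorithms

### 1. Cryptic Order from Any HMM

**Algorithm 1.**

1. Compute a reduced representation $(\pi,T_x,\gamma)$.
2. Find the largest real eigenvalue $\rho$ of $\Phi$. Over $\mathbb Q(\rho)$, find nonzero symmetric matrices with $\Phi U^*=\rho U^*$ and $\sum_xT_xV^*T_x^{\mathsf T}=\rho V^*$.
3. Starting from $U^*$, apply the maps $U\mapsto T_x^{\mathsf T}UT_x$ repeatedly, keeping only linearly independent matrices. This gives a basis of $\mathcal U$. Obtain a basis of $\mathcal V$ in the same way from $V^*$ and the maps $V\mapsto T_xVT_x^{\mathsf T}$.
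4. Set $\ell=0$. Let $B$ list the unordered pairs of distinct basis elements of $\mathcal U$.
5. If $UVU'=U'VU$ for every $(U,U')\in B$ and every basis element $V$ of $\mathcal V$, return $\ell$.
6. Form all pairs $(U_x,U'_x)$ with $(U,U')\in B$ and $x\in\mathcal A$. Keep a maximal sublist $B'$ whose wedge products are linearly independent.
7. If $|B'|=|B|$, return $\infty$. Otherwise replace $B$ by $B'$, increase $\ell$ by one, and go to step 5.

### 2. Both Orders from an ε-Machine

**Algorithm 2.**

1. Build the pair graph and mark its merging pairs.
2. If the graph has a cycle, set $R=\infty$. Otherwise, let $R$ be the number of vertices in a longest path.
3. Search backward from the marked pairs, and delete every pair not reached.
4. Apply the rule of step 2 to the remaining graph to obtain $k_\chi$.

Correctness follows from Proposition 3. The graph has at most $|\mathcal A|\binom n2$ edges, and with topological sorting each step takes $O(|\mathcal A|n^2)$ operations.
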